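\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}

\numberwithin{equation}{section}

\begin{document}

\title[Torus equivariant bundles and quantum cohomology]{On torus
equivariant bundles over projective spaces and the quantum cohomology
of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a torus of dimension at least two acting on $\PP^n$ over an
algebraically closed field of any characteristic. We classify the
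non-split $T$--equivariant vector bundles of rank two. They exist only
if $T$ has dimension two and its weights lie on a smooth conic. Up to
rescaling the coordinates and extracting their roots, they correspond
bijectively to those components of the spectrum of the quantum
cohomology of a partial flag variety which are parametrized by roots
of the quantum parameters. We deduce that a rank two bundle over
$\PP^n$, $n\geq 6$, splits if it is equivariant for a semisimple group
of rank at least two; this bound is sharp. The same conic appears in
every rank: if $G\subset \mathrm{GL}(r)$ is reductive and $n\geq 3r^5$,
then outside the conic case every $T$--equivariant principal
$G$--bundle reduces equivariantly to a maximal torus.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle is said to split if it is a direct sum of line bundles.
Over the projective line, a vector bundle with an action of a torus
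splits equivariantly \cite{Ku}. Over an arbitrary projective variety in
characteristic zero, Biswas and Parameswaran attach to an equivariant
principal $G$--bundle a smallest conjugacy class of Levi subgroups to
which it reduces equivariantly \cite{BP}. Equivariant splitting means
that this is the class of the maximal tori. For $\PP^n$, the question of
when this happens is an equivariant form of Hartshorne's conjecture that
all bundles of rank two split if $n\geq 7$ \cite[Conjecture 6.3]{Ha}.

Kaneyama \cite{Ka} and Klyachko \cite{Kl} proved that a bundle of rank
$r<n$ splits if it is equivariant for a maximal torus of
$\mathrm{PGL}(n+1)$. Ilten and S\"u\ss{} treated the torus which scales
$m$ of the coordinates independently, for $r<\min(n,m+3)$ \cite{IS};
see also \cite{St}. Smaller tori with distinct weights behave
differently. The null correlation bundle over $\PP^3$ is equivariant
for a two--dimensional torus. So is Tango's rank two bundle over
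$\PP^5$ in characteristic two \cite{Ta2}, \cite{Fa}. Our aim is to find
the structure behind such exceptions.

Let $k$ be an algebraically closed field of arbitrary characteristic,
and let $T$ be a torus of dimension at least two acting on $\PP^n$ with
finite kernel. The weights of the $n+1$ coordinates are points of an
affine space of dimension $\dim T$. Call the action \emph{conic} if
$\dim T=2$ and all the weights lie on a smooth conic.

Let $G\subset \mathrm{GL}(r)$ be a connected reductive group. We show
that if $n\geq 3r^5$ and the action is not conic, then every
$T$--equivariant principal $G$--bundle over $\PP^n$ admits a
$T$--equivariant reduction to a maximal torus (Theorem \ref{thm.A}).
For vector bundles of rank two, no lower bound on $n$ is needed
(Proposition \ref{prop.conic}).

Our main result describes the conic case in rank two. A non-split
bundle has a \emph{type}, which is a sequence $d=(d_1,\ldots,d_{n-1})$
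of positive integers. Let $\mathrm{Fl}(d)$ be the variety of flags whose
successive quotients have dimensions $d_j$. The spectrum of its small
quantum cohomology ring, with coefficients in $k$, is finite over the
space of the quantum parameters $q_j$. Call an irreducible component
\emph{Kummer} if the functions on it are Laurent polynomials in roots of
the $q_j$. In Theorem \ref{thm.B} we construct a bijection between
\begin{enumerate}
\item the bundles of type $d$, up to rescaling coordinates and
extracting their roots, and
\item the Kummer components for $\mathrm{Fl}(d)$.
\end{enumerate}
The correspondence is explicit in both directions. Grassmannians give
the bundles over $\PP^3$. If $q$ is a power of the characteristic, then
$\mathrm{Fl}(1,q-1,1)$ gives non-split bundles over $\PP^4$; for earlier
constructions of rank two bundles there, see \cite{MK}, \cite{KPR}. In
characteristic two, a short identity for $\mathrm{Fl}(2,1,1,2)$ gives
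non-split bundles over $\PP^5$.

As an application, we prove Hartshorne's conjecture in every
characteristic for bundles equivariant under a semisimple group of rank
at least two, with the sharp bound $n\geq 6$ (Theorem \ref{thm.C}).

Two cases are not treated here: tori of dimension one, and conic actions
in rank greater than two. Moreover, Theorem \ref{thm.B} turns
Hartshorne's conjecture for two--dimensional tori into a question about
one polynomial equation, and we do not decide that question in general.

Some of the tools are classical. The three--term relations in Section
\ref{sec.4} are those of frieze patterns \cite{Co} and of the Euclidean
algorithm. The minors in Proposition \ref{prop.constr} are suggested by
the Toeplitz minors in Peterson's description of quantum cohomology, for
which see \cite{Rie}.

\section{Weights of an equivariant bundle}

Throughout, $n\geq 2$. Choose homogeneous coordinates which diagonalize
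the action of $T$, and let $\Gm$ act on $k^{n+1}$ by scalars. Let
$\Lambda$ be the character group of $T\times\Gm$ tensored with $\QQ$.
The ring $S=k[x_0,\ldots,x_n]$ is graded by $\Lambda$. The
\emph{weights}
$$
v_i\,:=\,\deg x_i
$$
span $\Lambda$. The usual degree is a linear form on $\Lambda$ with
value $1$ on every $v_i$.

A \emph{graded bundle} is a finitely generated reflexive
$\Lambda$--graded $S$--module $M$ which is locally free outside the
origin. A $T$--equivariant vector bundle $E$ over $\PP^n$ gives the
graded bundle $\bigoplus_j H^0(\PP^n,E(j))$, which is free if and only
if $E$ splits. We will use the theorem of Horrocks that $E$ splits as
soon as its restriction to one linear subspace of dimension at least
two splits \cite{Ho}. Restrictions of graded bundles are always replaced
by their double duals.

Let $M$ have rank $r$. Its restriction to the punctured $i$--th
coordinate axis is a graded free module over $k[x_i,x_i^{-1}]$. The
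degrees $\lambda_{i1},\ldots,\lambda_{ir}\in\Lambda/\QQ v_i$ of a
homogeneous basis are the \emph{weights of $M$ at $i$}.

\begin{lemma}\label{lem.chi}
There is a homogeneous polynomial $\chi\in \mathrm{Sym}(\Lambda)[y]$,
monic of degree $r$ in $y$, such that for every $i$,
$$
\chi\,\equiv\,\prod_{a=1}^r(y-\lambda_{ia})\pmod{v_i}\, .
$$
It is unique if there are more than $r$ distinct weights $v_i$.
\end{lemma}

\begin{proof}
Take a finite graded free resolution of $M$. Let
$p_j\in\mathrm{Sym}^j(\Lambda)$ be the alternating sum of the $j$--th
powers of the degrees of the generators of its terms. The resolution
stays exact on the punctured $i$--th axis, so
$p_j\equiv\sum_a\lambda_{ia}^j$ modulo $v_i$. Define the coefficients of
$\chi$ from $p_1,\ldots,p_r$ by Newton's identities. The difference of
two solutions has degree $r$ and is divisible by every $v_i$, which
gives the uniqueness.
\end{proof}

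The next lemma answers a question raised in \cite{IS}. Intersection
arguments of this kind go back to work on maps to Grassmannians and on
heights of determinantal ideals; compare \cite{Ta1}, \cite{EHU}.

\begin{lemma}\label{lem.sub}
Let $V$ be a split bundle over $\PP^n$ of rank $s\leq n$. Then every
subbundle $F\subset V$ is a direct summand.
\end{lemma}

\begin{proof}
We use induction on $s$. Write $V=L\oplus V'$ with $L$ a line bundle and
$V'$ split, and let $e$ be the rank of $F$. The zero loci of
$L\to V/F$ and of $F\to L$ are disjoint. If both were nonempty, their
codimensions would be at most $s-e$ and $e$, so they would meet. Hence
one of them is empty. If it is the first, then $F$ projects onto a
subbundle of $V'$. By induction there is a retraction $V'\to F$, and it
gives a retraction $V\to F$. If it is the second, apply this argument
to $(V/F)^*\subset V^*$.
\end{proof}

The following reduction to filtered bundles is the method of \cite{IS}.

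\begin{proposition}\label{prop.hyp}
Let $M$ be a graded bundle of rank $r\geq 2$. If $v_i$ lies in one
proper subspace of $\Lambda$ for $r+1$ indices $i$, then $M$ is free.
\end{proposition}

\begin{proof}
Some weight lies outside the subspace. After restricting, we may assume
that $n=r+1$ and that the subspace contains $v_1,\ldots,v_n$ but not
$v_0$. So $M$ has a bigrading in which $x_0$ has degree $(1,0)$ and the
other variables have degree $(0,1)$. Shifting direct summands of $M$,
we may take this bigrading to be integral.

Let $M_j$ be the part of first degree $j$. It is a graded module over
$k[x_1,\ldots,x_n]$ and defines a sheaf $F_j$ on the hyperplane
$H=\{x_0=0\}$. We have $M_j=0$ for $j\ll 0$. The maps
$x_0:M_j\to M_{j+1}$ are injective, and they are bijective for $j\gg 0$.
Their limit is $M/(x_0-1)M$, which is graded and locally free, hence
free. The sheaf $\bigoplus_j F_j/F_{j-1}$ is the one defined by
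$M/x_0M$, so it is locally free. Thus the $F_j$ are subbundles of a
split bundle of rank $r$ over $H=\PP^r$.

By Lemma \ref{lem.sub} every $F_j$, and therefore every $F_j/F_{j-1}$,
is a direct summand of that split bundle. So the restriction to $H$
splits, and the theorem of Horrocks completes the proof.
\end{proof}

\begin{lemma}\label{lem.plane}
Assume that $n=2$ and that $v_0,v_1,v_2$ is a basis of $\Lambda$. Let
$M$ be a graded bundle of rank $r$.
\begin{enumerate}
\item Suppose that $\mu_1,\ldots,\mu_r\in\Lambda$ reduce to the weights
of $M$ at $i$ for each $i$, and that any two distinct $\mu_a$ differ in
all three coordinates. Then $M$ is free.
\item Suppose that $r=2$ and $M$ is not free. Then there are positive
integers $h_0,h_1,h_2$ such that, for $\{i,j,l\}=\{0,1,2\}$, the two
weights at $l$ differ by $h_iv_i-h_jv_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $M$ is graded by $\bigoplus\ZZ v_i=\ZZ^3$. In (1)
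this is achieved by adjoining roots of the $x_i$, which does not affect
freeness. In (2) a shift suffices, since $M$ is indecomposable. By
Klyachko's description \cite{Kl}, there are three increasing filtrations
$F^0,F^1,F^2$ of an $r$--dimensional vector space such that
$$
M_{(a,b,c)}\,=\,F^0_a\cap F^1_b\cap F^2_c\, .
$$
A basis adapted to $F^i$ and $F^j$ gives a basis of $M[x_l^{-1}]$, and
the filtration indices of its vectors are the weights at $l$.

For (1), let $\mu=(a,b,c)$ have the smallest first coordinate among the
given vectors, and let $e$ be its multiplicity. Then $W=F^0_a$ has
dimension $e$. The weights at $2$ and at $1$ show that
$W\subset F^1_b\cap F^2_c$ and $W\cap F^1_{b-1}=0$. In a basis adapted
to $F^1$ and $F^2$, the space $F^1_b\cap F^2_c$ is spanned by $e$
vectors with indices $(b,c)$ and by vectors whose indices are both
strictly smaller. The latter lie in $F^1_{b-1}$. So we may replace the
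former by a basis of $W$.

Hence a basis of $W=M_\mu$ is linearly independent at all three
coordinate points. It is then independent at every point of $\PP^2$,
because a nonempty closed invariant subset contains a coordinate point.
The quotient by the subbundle generated by $W$ satisfies the hypothesis
of (1), so it splits by induction. Since $H^1$ of every line bundle over
$\PP^2$ vanishes, $M$ is free.

In (2), the three filtrations have no common adapted basis. So each of
them contains a line, and these lines are distinct. Take for $h_i$ the
distance between the two jumps of $F^i$.
\end{proof}

\section{Equivariant reduction to a maximal torus}

\begin{theorem}\label{thm.A}
Let $G\subset\mathrm{GL}(r)$, $r\geq 2$, be a connected reductive group,
and let $n\geq 3r^5$. Suppose that $\dim T\geq 2$ and that the action of
$T$ on $\PP^n$ is not conic. Then every $T$--equivariant principal
$G$--bundle over $\PP^n$ admits a $T$--equivariant reduction of
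structure group to a maximal torus of $G$.
\end{theorem}

\begin{proof}
Suppose that $\dim T\geq 3$, and take four affinely independent weights.
There is an affine projection to a plane which sends three of them to
distinct collinear points and the fourth off their line. It defines a
two--dimensional subtorus whose action is not conic. So we may assume
that $\dim T=2$.

Let $M$ be the graded bundle of rank $r$ associated to the principal
bundle. We will first show that $M$ is free. Assume that it is not. By
Proposition \ref{prop.hyp}, a line contains $v_i$ for at most $r$
indices $i$. In particular there are more than $3r^4$ distinct weights.

Let $f$ be an irreducible factor over $\CC$ of the polynomial $\chi$ in
Lemma \ref{lem.chi}, and let $e$ be its degree. The surface
$\Sigma=\{f=0\}\subset\PP^3_\CC$ is finite over the plane whose linear
forms are $\Lambda\otimes\CC$. Let $L_i$ be the line $v_i=0$ in this
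plane. The part of $\Sigma$ over $L_i$ is a union of at most $e$ lines,
each mapping isomorphically to $L_i$.

Number the weights so that $v_0,v_1,v_2$ are independent. More than
$3r^4-3r\geq 2r^4$ distinct lines $L_j$ meet $L_0,L_1,L_2$ in three
distinct points. Over each of them choose a line of $\Sigma$. It meets
a line of $\Sigma$ over $L_0$, one over $L_1$ and one over $L_2$. There
are at most $e^3$ such triples, so more than $2e$ of the chosen lines
meet the same triple. Any three lines lie on a quadric, and a line
meeting them in three distinct points lies on that quadric. By
B\'ezout's theorem the quadric contains $\Sigma$. Thus $e\leq 2$.

Suppose that $e=2$. Then $f=(y-l)^2-Q$, where $Q$ is a quadratic form of
rank at least two whose restriction to every $L_i$ is a square. If $Q$
had rank two, all the $L_i$ would pass through its singular point. This
is impossible, since the $v_i$ span $\Lambda$. So all the $L_i$ are
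tangent to a smooth conic, and the $v_i$ lie on the dual conic, contrary
to the hypothesis.

Therefore $\chi=\prod_a(y-\mu_a)$. Each $\mu_a$ is rational modulo every
$v_i$, hence lies in $\Lambda$. The nonzero differences $\mu_a-\mu_b$
define a set $B$ of at most $\binom r2$ points in the projective plane
of lines in $\Lambda$. Choose a weight $v_i$ outside $B$. Then choose
$v_j\neq v_i$ outside the lines joining $v_i$ to $B$. Finally choose
$v_l$ outside the line $v_iv_j$ and the lines joining $v_i$ or $v_j$ to
$B$. At each step at most $r^3$ weights are excluded, so this is
possible. No side of the resulting triangle meets $B$. Lemma
\ref{lem.plane}(1) now says that $M$ splits on the corresponding
coordinate plane. This contradicts the theorem of Horrocks. So $M$ is
free.

Pull back the principal bundle to $k^{n+1}\setminus\{0\}$. Since $M$ is
free, its extension of structure group to $\mathrm{GL}(r)$ extends to
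$k^{n+1}$, equivariantly for $\widetilde T=T\times\Gm$. The variety
$\mathrm{GL}(r)/G$ is affine \cite{Ric}. So the reduction to $G$ also
extends across the origin, and we get a $\widetilde T$--equivariant
principal $G$--bundle $P$ over $k^{n+1}$.

Choose a point $u\in P$ over the origin, and define a homomorphism
$\rho:\widetilde T\to G$ by $tu=u\rho(t)$. The action
$w\mapsto tw\rho(t)^{-1}$ on $P$ fixes $u$. Thus $u$ gives a graded
homomorphism of $S$--algebras $k[P]\to S/\mathfrak m$, where
$\mathfrak m=(x_0,\ldots,x_n)$. Since $P$ is smooth over $k^{n+1}$ and
$\widetilde T$ is linearly reductive, it lifts successively to graded
homomorphisms $k[P]\to S/\mathfrak m^j$. The images of each homogeneous
element stabilize. So $P$ has a section $s$ with $ts(x)=s(tx)\rho(t)$.

Take a maximal torus $H\subset G$ containing the image of $\rho$. The
sets $s(x)H$, $x\neq 0$, form a $\widetilde T$--invariant reduction to
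$H$, which descends to $\PP^n$.
\end{proof}

\section{Bundles of rank two and quantum cohomology}\label{sec.4}

From now on $M$ has rank two. Put $m=n-1$ and $z=x_n$. For a basis
$\alpha,\beta,\delta$ of a three--dimensional space $\Lambda$, set
$$
Q\,=\,\beta^2-\alpha\delta\, ,\qquad
w(t)\,=\,\alpha+2t\beta+t^2\delta\, .
$$
Note that $Q=(\beta+t\delta)^2-\delta\, w(t)$.

\begin{proposition}\label{prop.conic}
Suppose that $\dim T\geq 2$ and $M$ is not free. Then $\dim T=2$, and
any three of the $v_i$ are linearly independent. After shifting the
grading of $M$ and renumbering $x_0,\ldots,x_m$, there are a basis
$\alpha,\beta,\delta$ of $\Lambda$ and integers
$0=t_0<t_1<\cdots<t_m$ such that
$$
\chi\,=\,y^2-Q\, ,\qquad v_n\,=\,\delta\, ,\qquad
v_i\,\in\,\QQ_{>0}\,w(t_i)\quad(0\leq i\leq m)\, .
$$
\end{proposition}

\begin{proof}
The first assertions follow from Proposition \ref{prop.hyp}. Shift the
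grading so that $\chi=y^2-Q'$. The restriction of $M$ to a coordinate
plane is not free. So Lemma \ref{lem.plane}(2) and the uniqueness of
$\chi$ give
$$
4Q'\,=\,\sum h_i^2v_i^2-2\sum_{i<j}h_ih_jv_iv_j\, ,
$$
the sums being over the three indices of the plane. This form is
nondegenerate.

Put $\delta=v_n$, and choose $\beta$ such that the weights of $M$ at $n$
are $\pm\beta$. Then $Q'=\beta^2-\alpha\delta$ for some $\alpha$, and
$\alpha,\beta,\delta$ is a basis. The form $Q'$ is a square modulo each
$v_i$. The tangent lines of the conic $Q'=0$ other than $\delta=0$ are
the lines $w(t)=0$. Hence $v_i=c_iw(t_i)$ for $i\leq m$, with rational
$c_i$ and $t_i$. Adding a multiple of $\delta$ to $\beta$ and
renumbering, we get $0=t_0<\cdots<t_m$.

The weights at $j\leq m$ are $\pm(\beta+t_j\delta)$. For $i\neq j$,
$$
2(\beta+t_j\delta)\,\equiv\,\frac{w(t_i)}{t_i-t_j}-(t_i-t_j)\delta
\pmod{v_j}\, .
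$$
Compare this with Lemma \ref{lem.plane}(2) for the indices $i,j,n$. We
find that $c_i>0$ and that $|t_i-t_j|=h_n$ is an integer.
\end{proof}

Put $d_j=t_j-t_{j-1}$ and $D=t_m$. The sequence $d=(d_1,\ldots,d_m)$ is
the \emph{type} of $M$, relative to the choices made.

Conversely, fix a sequence $d$ of positive integers with partial sums
$t_i$. Let $R$ be the ring of polynomials in $z$ and in all non-negative
rational powers of variables $\Delta_0,\ldots,\Delta_m$, graded by
$$
\deg z\,=\,\delta\, ,\qquad \deg\Delta_i\,=\,w(t_i)\, .
$$
A \emph{rescaling} is an automorphism of $R$ which fixes $z$ and
multiplies the monomials in the $\Delta_i$ by a character
$\QQ^{m+1}\to k^*$.

\begin{definition}
A \emph{bundle of type $d$} is a graded bundle of rank two with
$\chi=y^2-Q$ over a subring $k[x_0,\ldots,x_m,z]\subset R$, where each
$x_i$ is a positive rational power of $\Delta_i$. Two such bundles are
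\emph{equivalent} if their extensions to $R$ become isomorphic as graded
modules after applying a rescaling to one of them.
\end{definition}

By Proposition \ref{prop.conic}, every non-split $T$--equivariant rank
two bundle over $\PP^n$ with $\dim T\geq 2$ is a bundle of some type
$d$. In the other direction, a bundle of type $d$ is not free, because
$y^2-Q$ is irreducible. The linear form on $\Lambda$ sending $w(t)$ to
$1+t^2$ is positive on the degrees of all the variables. Rescale it so
that these values are integers, and write each variable as a power of a
new variable of degree one. The pullback is a non-split bundle over
$\PP^n$, equivariant for a two--dimensional torus.

We now describe the other side of the correspondence. Let
$Y_1,\ldots,Y_m$ be monic polynomials in $z$ of degrees
$d_1,\ldots,d_m$. Define $K_{a,a-1}=1$, $K_{a,a}=Y_a$ and
$$
K_{a,b}\,=\,Y_bK_{a,b-1}-q_{b-1}K_{a,b-2}\qquad (a<b)\, .
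$$
Let $QH(d)$ be the $k$--algebra generated by $q_1,\ldots,q_{m-1}$ and
the coefficients of the $Y_j$, subject to the identity
\begin{equation}\label{eq.QH}
K_{1,m}\,=\,z^D\, .
\end{equation}
It is graded by $\deg z=1$, $\deg Y_j=d_j$ and $\deg q_j=d_j+d_{j+1}$.
Up to the signs of the $q_j$, this is the presentation of the small
quantum cohomology of $\mathrm{Fl}(d)$ due to Astashkevich--Sadov
\cite{AS} and Kim \cite{Ki}. Setting $q_j=0$ gives Borel's presentation
of the cohomology. So $QH(d)$ is generated as a module over
$k[q_1,\ldots,q_{m-1}]$ by $D!/(d_1!\cdots d_m!)$ elements.

Let $\mathcal K$ be the ring of Laurent polynomials in the $q_j$ with
rational exponents. A \emph{Kummer solution} is a solution $Y=(Y_j)$ of
\eqref{eq.QH} in $\mathcal K[z]$, that is, a homomorphism of
$k[q]$--algebras $QH(d)\to\mathcal K$. It is automatically graded, since
in a graded domain a root of a monic homogeneous equation is
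homogeneous. Its kernel lies over the zero ideal of $k[q]$, so it is a
minimal prime. The irreducible components of $\mathrm{Spec}\,QH(d)$
arising in this way are the \emph{Kummer components}.

The fraction field of $\mathcal K$ is a normal extension of $k(q)$, with
automorphism group $\mathrm{Hom}((\QQ/\ZZ)^{m-1},k^*)$. Therefore the
Kummer components correspond bijectively to the orbits of this group on
the Kummer solutions.

\begin{theorem}\label{thm.B}
The equivalence classes of bundles of type $d$ are in natural bijection
with the Kummer components of $\mathrm{Spec}\,QH(d)$.
\end{theorem}

For the proof, put $1/d_0=1/d_{m+1}=0$ and
$$
\rho_0=1\, ,\qquad \rho_j=(\Delta_j/\Delta_{j-1})^{1/d_j}\quad
(1\leq j\leq m)\, ,\qquad q_j=\rho_{j+1}/\rho_j\quad(0\leq j<m)\, .
$$
We have $\deg\rho_j=2\beta+(t_{j-1}+t_j)\delta$ for $j\geq 1$. Hence
$\deg q_j=(d_j+d_{j+1})\delta$ for $j\geq 1$. This identifies
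$\mathcal K$ with the span of those monomials in the $\Delta_i$ whose
degrees lie in $\QQ\delta$.

\begin{lemma}\label{lem.sections}
A bundle $M$ of type $d$ has homogeneous elements
$\sigma_0,\ldots,\sigma_{m+1}$, with
$$
\deg\sigma_0=-\beta\, ,\qquad
\deg\sigma_j=\frac{w(t_{j-1})}{d_j}+\beta+t_{j-1}\delta\quad
(1\leq j\leq m+1)\, ,
$$
such that $\sigma_i,\sigma_{i+1}$ is a basis where $x_i\neq 0$, and
$\sigma_0,\sigma_{m+1}$ is a basis where $z\neq 0$. Each $\sigma_j$
spans its graded piece of $M$.
\end{lemma}

\begin{proof}
We specify a linear form $\psi$ on $\Lambda$ by the polynomial
$P(t)=\psi(w(t))$. Then $\psi(\delta)$ is the coefficient of $t^2$, and
$\psi(\beta+t\delta)=P'(t)/2$.

The form given by $(t-t_i)^2$, or by $1$ if $i=n$, vanishes on $v_i$ and
is positive on the other weights. So Nakayama's lemma applies to the
graded projective module $M[x_i^{-1}]$. It has a homogeneous basis whose
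degrees reduce to the weights at $i$.

Order the indices $n,0,1,\ldots,m$ cyclically. To the consecutive pairs
$(n,0)$, $(j-1,j)$ and $(m,n)$ attach the forms $\phi_0$, $\phi_j$ and
$\phi_{m+1}$ given by
$$
t\, ,\qquad (t-t_{j-1})(t-t_j)\, ,\qquad D-t\, .
$$
The form $\phi$ attached to a pair $(i,i')$ vanishes on $v_i,v_{i'}$ and
is positive on the other weights. It takes opposite nonzero values on
the two weights of $M$ at $i$. Let $e$ be the basis vector of
$M[x_i^{-1}]$ with the negative value, and define $e'$ likewise for
$i'$.

The part of $M[x_i^{-1},x_{i'}^{-1}]$ of lowest $\phi$--degree is free of
rank one over $k[x_i^{\pm1},x_{i'}^{\pm1}]$. Both $e$ and $e'$ generate
it. Hence $x_i^ae=c\,x_{i'}^be'$ for some integers $a,b$ and some
$c\in k^*$. This element is regular outside codimension two, so it lies
in $M$. It spans its graded piece, because $v_i$ and $v_{i'}$ are
independent. Call it $\sigma_j$ if $\phi=\phi_j$.

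At $i\leq m$, the elements $\sigma_i$ and $\sigma_{i+1}$ have the weights
$-(\beta+t_i\delta)$ and $\beta+t_i\delta$. At $n$, the elements
$\sigma_0$ and $\sigma_{m+1}$ have the weights $-\beta$ and $\beta$. This
gives the assertion about bases. It also determines each $\deg\sigma_j$
modulo two independent vectors, and hence determines it.
\end{proof}

Now let $Y$ be a Kummer solution. Take a free module over
$R[\Delta_0^{-1},\ldots,\Delta_m^{-1}]$ with basis $\tau_0,\tau_1$ of
degrees $-\beta,\beta$, and put $\tau_0\wedge\tau_1=1$. Define
\begin{equation}\label{eq.rec}
\tau_{j+1}\,=\,Y_j\tau_j-q_{j-1}\tau_{j-1}\qquad(1\leq j\leq m)
\end{equation}
and
\begin{equation}\label{eq.st}
\sigma_0\,=\,\tau_0\, ,\qquad
\sigma_j\,=\,\Delta_{j-1}^{1/d_j}\,\tau_j\qquad(1\leq j\leq m+1)\, .
\end{equation}
Choose a common denominator $e$ for all the exponents that occur, and
put $S_e=k[\Delta_0^{1/e},\ldots,\Delta_m^{1/e},z]$. Let $M(Y)$ be the
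double dual of the $S_e$--module generated by the $\sigma_j$.

\begin{proposition}\label{prop.constr}
The module $M(Y)$ is a bundle of type $d$.
\end{proposition}

\begin{proof}
The recursion gives $\tau_a\wedge\tau_b=\rho_aK_{a+1,b-1}$ for $a<b$. In
particular,
\begin{equation}\label{eq.frozen}
\sigma_i\wedge\sigma_{i+1}\,=\,\Delta_i^{1/d_i+1/d_{i+1}}\, ,\qquad
\sigma_0\wedge\sigma_{m+1}\,=\,z^D\, .
\end{equation}
Put $A_j=\sigma_j\wedge\sigma_{m+1}$ and $B_j=\sigma_0\wedge\sigma_j$.
For $1\leq j\leq m$, their leading terms in $z$ are
\begin{equation}\label{eq.lead}
A_j\,=\,\Delta_j^{1/d_j}z^{D-t_j}+\cdots\, ,\qquad
B_j\,=\,\Delta_{j-1}^{1/d_j}z^{t_{j-1}}+\cdots\, .
\end{equation}
The other coefficients may a priori have poles along the divisors
$\Delta_l=0$. The main point is to show that they do not.

Let $F$ be the fraction field of $k[\Delta_0^{1/e},\ldots,\Delta_m^{1/e}]$.
The map $\sigma\mapsto(\sigma\wedge\sigma_{m+1},\,\sigma_0\wedge\sigma)$
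identifies
$$
(F[z]\tau_0+F[z]\tau_1)/(F[z]\sigma_0+F[z]\sigma_{m+1})
$$
with a $z$--stable subspace $L\subset(F[z]/z^D)^2$ of dimension $D$. By
\eqref{eq.lead}, the vectors
\begin{equation}\label{eq.basis}
z^a(A_j,B_j)\, ,\qquad 1\leq j\leq m,\quad 0\leq a<d_j\, ,
\end{equation}
are independent. So they form a basis of $L$.

For $0\leq t\leq D$, let $\pi_t:(F[z]/z^D)^2\to F^D$ record the
coefficients of $z^a$ with $a\geq D-t$ in the first entry, and those with
$a\geq t$ in the second. If $t_{j-1}<t<t_j$, then $\pi_t$ kills
$(A_j,B_j)$. If $t=t_i$, then the matrix of $\pi_t$ in the basis
\eqref{eq.basis} consists of two triangular blocks, one for $j\leq i$
and one for $j>i$. Therefore
\begin{equation}\label{eq.minor}
\det(\pi_{t_i}|_L)\,=\,\pm\prod_{j\leq i}\Delta_j\prod_{j>i}\Delta_{j-1}
\,=\,\pm\,\Delta_i\cdot\Delta_1\cdots\Delta_{m-1}\, .
\end{equation}

Fix $l$. Let $\mathcal O\subset F$ be the valuation ring of the divisor
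$\Delta_l=0$, with residue field $\kappa$. Then
$L_{\mathcal O}=L\cap(\mathcal O[z]/z^D)^2$ is a direct summand of
$(\mathcal O[z]/z^D)^2$ as an $\mathcal O$--module. Its reduction
corresponds to a submodule of $\kappa[z]^2$ of colength $D$. For any
monomial order, the leading terms of this submodule are generated by
$(z^{D-t},0)$ and $(0,z^t)$ for some $t$. The remaining monomials span a
complement, which is the kernel of $\pi_t$. So
$\pi_t:L_{\mathcal O}\to\mathcal O^D$ is an isomorphism for some $t$, and
this $t$ must be one of the $t_i$.

By \eqref{eq.minor}, the determinants of the $\pi_{t_i}$ in a basis of
$L_{\mathcal O}$ are $\pm u\Delta_i$ for one element $u\in F$. All of
them lie in $\mathcal O$, and one of them is a unit. Since $\Delta_i$ is
a unit for $i\neq l$, it follows that $u$ is a unit. Consequently,
$\pi_{t_i}:L_{\mathcal O}\to\mathcal O^D$ is an isomorphism for every
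$i\neq l$.

Given $1\leq j\leq m$, choose $i\in\{j-1,j\}$ different from $l$. By
\eqref{eq.lead}, the only nonzero entry of $\pi_{t_i}(A_j,B_j)$ is
$\Delta_i^{1/d_j}$. Hence $(A_j,B_j)\in L_{\mathcal O}$. This proves that
$A_j,B_j\in S_e$.

Each $\sigma_a\wedge\sigma_b$ is a polynomial in $z$, and
$z^D\,\sigma_a\wedge\sigma_b=A_aB_b-A_bB_a$. So all the
$\sigma_a\wedge\sigma_b$ lie in $S_e$. By Cramer's rule and
\eqref{eq.frozen}, the module generated by the $\sigma_j$ has basis
$\sigma_i,\sigma_{i+1}$ where $\Delta_i\neq 0$, and basis
$\sigma_0,\sigma_{m+1}$ where $z\neq 0$. The $\sigma_j$ have the degrees
listed in Lemma \ref{lem.sections}, so $\chi=y^2-Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
We first show that every bundle $M$ of type $d$ is equivalent to some
$M(Y)$. The double dual of $\bigwedge^2M$ is free. The degree of its
generator vanishes modulo every $v_i$, hence is zero; we identify this
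generator with $1$. Take the $\sigma_j$ of Lemma \ref{lem.sections}.
Since $\sigma_i\wedge\sigma_{i+1}$ is invertible where $x_i\neq 0$, it is
a monomial in $x_i$. Similarly $\sigma_0\wedge\sigma_{m+1}$ is a monomial
in $z$. Comparing degrees, we see that \eqref{eq.frozen} holds up to
nonzero constants.

Define $\tau_j$ by \eqref{eq.st}. Then
$\tau_j\wedge\tau_{j+1}=c_j\rho_j$ with $c_j\in k^*$, and
$$
\tau_{j+1}\,=\,Y_j\tau_j-\frac{c_j}{c_{j-1}}\,q_{j-1}\tau_{j-1}\, ,
\qquad
Y_j\,=\,\frac{\tau_{j-1}\wedge\tau_{j+1}}{\tau_{j-1}\wedge\tau_j}\, .
$$
The element $Y_j$ has degree $d_j\delta$. It is the product of
$\sigma_{j-1}\wedge\sigma_{j+1}\in R$ and a Laurent monomial in
$\Delta_{j-1},\Delta_j$. Apply the form $\phi_j$ from the proof of Lemma
\ref{lem.sections}, which has $\phi_j(\delta)=1$. It shows that $Y_j$ has
degree at most $d_j$ in $z$, and that the coefficient of $z^{d_j}$
involves only $\Delta_{j-1}$ and $\Delta_j$. This coefficient has degree
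zero, so it is a constant.

None of these constants vanishes, because $\tau_0\wedge\tau_{m+1}$ has
degree $D$ in $z$. Multiplying the $\sigma_j$ by scalars, we make all the
$Y_j$ monic and $c_0=1$. The monomials $\rho_1,\ldots,\rho_m$ are
multiplicatively independent. So after a rescaling all the $c_j$ equal
$1$. Now \eqref{eq.rec} holds, and the monic polynomial
$K_{1,m}=\tau_0\wedge\tau_{m+1}$ equals $z^D$. The coefficients of the
$Y_j$ have degrees in $\QQ\delta$, so they lie in $\mathcal K$. Thus $Y$
is a Kummer solution. The $\sigma_j$ generate $M$ outside the origin,
hence $M$ is equivalent to $M(Y)$.

Next suppose that $M(Y)$ is isomorphic over $R$ to the transform of
$M(Y')$ by a rescaling $g$. By the last assertion of Lemma
\ref{lem.sections}, the isomorphism matches the $\tau_j$ up to scalars.
Compare the two recursions \eqref{eq.rec}. As $Y_j$ and $Y'_j$ are monic,
the scalars for $\tau_1,\ldots,\tau_{m+1}$ coincide. It follows that
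$g(Y')=Y$ and that $g$ fixes $q_1,\ldots,q_{m-1}$. So $Y$ and $Y'$ define
the same component.

Conversely, an automorphism of $\mathcal K$ over $k[q]$ is induced by a
rescaling $g$ that fixes every $\rho_j$, because $k^*$ is divisible. This
$g$ preserves the form of \eqref{eq.rec} and changes \eqref{eq.st} only
by constants. So it transforms $M(Y)$ into $M(g(Y))$.
\end{proof}

\begin{corollary}
There are at most $D!/(d_1!\cdots d_m!)$ equivalence classes of bundles
of type $d$. There is a non-split rank two bundle over $\PP^n$,
equivariant for some torus of dimension at least two, if and only if
\eqref{eq.QH} has a Kummer solution for some $d=(d_1,\ldots,d_{n-1})$.
\end{corollary}

\begin{example}
For $n=3$, equation \eqref{eq.QH} is $Y_1Y_2=z^D+q_1$. The right side is
a product of linear factors over $\mathcal K$. So every component is
Kummer.
\end{example}

\begin{example}
Let $k$ have characteristic $p>0$, let $q>1$ be a power of $p$, and take
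$d=(1,q-1,1)$. Choose monomials $a,b\in\mathcal K$ with $a^{q+1}=q_1$ and
$b^{q+1}=-q_2$. Put $u=b^{1/q}-a^{1/q}$, so that $u^q=b-a$. Set
$$
Y_1=z-au\, ,\qquad Y_3=z-bu\, ,\qquad
Y_2=\frac{z^{q+1}+q_1Y_3+q_2Y_1}{Y_1Y_3}\, .
$$
The numerator vanishes at $z=au$ and at $z=bu$. Hence this is a Kummer
solution, and it gives non-split bundles over $\PP^4$.
\end{example}

\begin{example}
Let $k$ have characteristic two, and take $d=(2,1,1,2)$. Write $q_1=a^3$,
$q_2=g^2$ and $q_3=b^3$. Put $u=(ag)^{1/2}+(bg)^{1/2}$ and $Z=z+u$. Set
\begin{align*}
Y_1&=z^2+a(Z+a)\, ,& Y_2&=Z+a+g\, ,\\
Y_4&=z^2+b(Z+b)\, ,& Y_3&=Z+b+g\, .
\end{align*}
Then $Y_1Y_2+q_1=z^2(Z+g)+ag(Z+b)$, and symmetrically for $Y_3Y_4+q_3$.
Therefore
$$
K_{1,4}=(Y_1Y_2+q_1)(Y_3Y_4+q_3)+q_2Y_1Y_4
=z^4Z^2+z^2u^2(Z^2+u^2)=z^6\, .
$$
This gives non-split bundles over $\PP^5$. The identity is modelled on
Tango's bundle \cite{Ta2}: the points $t=0,2,3,4,6,\infty$ of the conic
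are projectively a regular hexagon, as are the short roots of $G_2$.
\end{example}

\section{Bundles with semisimple symmetry}

\begin{theorem}\label{thm.C}
Let a connected semisimple group $\Gamma$ of rank at least two act on
$\PP^n$ with finite kernel. If $n\geq 6$, then every $\Gamma$--equivariant
vector bundle of rank two splits.
\end{theorem}

\begin{proof}
We may take $\Gamma$ simply connected, so that it acts linearly on
$k^{n+1}$. Assume that there is a non-split equivariant bundle, with
graded bundle $M$. We will show that there are at most six weights.

Apply Proposition \ref{prop.conic} to a maximal torus $T$. The rank of
$\Gamma$ is two, the $n+1$ weights are distinct, and they lie on a smooth
conic. By the uniqueness of $\chi$, the form $Q$ is invariant under the
Weyl group. The barycentre of the weights is the origin of the weight
plane. It lies inside the conic, because the $v_i$ are positive multiples
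of $\delta$ and of the $w(t_i)$. So the conic is an invariant ellipse
centred at the origin.

Let $\mathcal P=\{1,p,p^2,\ldots\}$ in characteristic $p>0$, and
$\mathcal P=\{1\}$ in characteristic zero. Take a weight $\omega$ and a
root $\gamma$. The weight spaces on the line $\omega+\QQ\gamma$ form a
module of dimension at most two for the corresponding $\mathrm{SL}(2)$.
Such a module is trivial or is a Frobenius twist of the standard module.
Hence
\begin{equation}\label{eq.string}
|\langle\omega,\gamma^\vee\rangle|\,\in\,\{0\}\cup\mathcal P\, .
\end{equation}

First let $\Gamma$ be simple. The ellipse is then a circle, so all the
weights have the same length. Write a dominant weight as $(a,b)$ in terms
of the fundamental weights. Condition \eqref{eq.string} applies to $a$,
$b$ and $a+b$, so $ab=0$ or $a=b$. In type $A_2$, the squared lengths of
$(c,0)$, $(0,c)$ and $(c,c)$ are proportional to $c^2$, $c^2$ and $3c^2$.
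So there are at most six weights. In types $B_2$ and $G_2$, condition
\eqref{eq.string} also applies to $a+2b$ for a suitable numbering, which
excludes $a=b$. The squared lengths of the fundamental weights have ratio
$2$ or $3$, and neither is a rational square. So the weights form one
orbit, with at most six elements.

It remains to consider $\Gamma=\mathrm{SL}(2)\times\mathrm{SL}(2)$. The
ellipse is $Ax^2+By^2=1$. The weights form rectangles $(\pm a,\pm b)$
with $a,b\in\mathcal P$, together with at most one pair on each axis.
Attach to a rectangle the number
$$
\lambda\,=\,Aa^2\,=\,1-Bb^2\,\in\,(0,1)\, .
$$
If there is a pair on the first axis, then $\lambda$ is the square of a
ratio of elements of $\mathcal P$. If there is a pair on the second, the
same holds for $1-\lambda$. These two conditions cannot hold together.

Assume that there are at least seven weights. Then there are two
rectangles $(\pm a,\pm b)$ and $(\pm a',\pm b')$, with $a<a'$ and $b>b'$.
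In particular $p>0$. Put $q=a'/a$ and $q'=b/b'$. For the first rectangle,
$$
\lambda\,=\,\frac{q'^2-1}{q^2q'^2-1}\, .
$$
This is a $p$--adic unit between $0$ and $1$, so it is not in $\ZZ[1/p]$.
The numbers attached to the other rectangles differ from it by powers of
$p$. Thus
\begin{equation}\label{eq.lambda}
\lambda\,\notin\,\ZZ[1/p]\qquad\text{for every rectangle.}
\end{equation}
It follows that there is no pair on an axis.

A simple submodule of $k^{n+1}$ is therefore the space of $2\times 2$
matrices, on which the two factors act through Frobenius twists. Restrict
$M$ to it. The restriction is not free; let $(d_1,d_2)$ be its type. The
elements $\sigma_0,\ldots,\sigma_3$ of Lemma \ref{lem.sections} correspond
to the sides of the rectangle.

Let $\sigma$ correspond to a side $(i,i')$, with linear form $\phi$. The
side is parallel to the root of one factor of $\Gamma$, and $\phi$
vanishes on that root. So this factor preserves the space of elements
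with the same $\phi$--degree and the same usual degree as $\sigma$. Such
an element has the form $f\sigma$, where $f$ is a Laurent polynomial in
$x_i/x_{i'}$. Since $\sigma$ is part of a basis on both charts, $f$ is
regular on both, hence constant. Therefore $\sigma$ is fixed by that
factor.

Consequently, each of $\sigma_0\wedge\sigma_2$ and $\sigma_1\wedge\sigma_3$
is a homogeneous invariant of one factor, hence a constant times a power
of the determinant. Their degrees in $z$ are $d_1$ and $d_2$, as we saw in
the proof of Theorem \ref{thm.B}. So these are the exponents. The relation
$$
(\sigma_0\wedge\sigma_2)(\sigma_1\wedge\sigma_3)\,=\,
(\sigma_0\wedge\sigma_1)(\sigma_2\wedge\sigma_3)+
(\sigma_0\wedge\sigma_3)(\sigma_1\wedge\sigma_2)
$$
now says that $\det^{d_1+d_2}$ has only two terms. Hence $d_1+d_2$ is a
power of $p$.

Finally, $d_1/(d_1+d_2)$ is a cross ratio of the points
$t=0,\,d_1,\,d_1+d_2,\,\infty$ on the conic. Transform the ellipse into a
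circle. This cross ratio is then the product of two opposite sides of the
rectangle divided by the product of its diagonals, which is $\lambda$ or
$1-\lambda$. So $\lambda\in\ZZ[1/p]$, contradicting \eqref{eq.lambda}.
\end{proof}

\begin{remark}
The bound $n\geq 6$ is sharp. In characteristic two, Tango's bundle is the
pullback of a twist of the $G_2$--homogeneous Cayley bundle under the map
from $\PP^5$ to the five--dimensional quadric through which the Frobenius
morphism of the quadric factors \cite{Fa}. So it is equivariant for $G_2$.
\end{remark}

\end{document}
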